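\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Non-Lefschetz regular contact forms on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a regular Sasakian form and a regular contact form without the Lefschetz property can define the same contact structure. There are simply connected examples in every odd dimension $\geq 11$. In high dimensions we also construct a regular Sasakian manifold which is contactomorphic to the Boothby-Wang bundle of a symplectic manifold not homotopy equivalent to any compact K\"ahler manifold.
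\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Boothby-Wang construction \cite{BW} is the basic link between symplectic and contact geometry, and it takes K\"ahler manifolds to Sasakian manifolds. A general reference is the book of Boyer and Galicki \cite{BG}. The construction produces a contact \emph{form}, from which the symplectic manifold can be recovered. It is much less clear how much of the symplectic manifold is remembered by the contact \emph{structure}.

Let us fix the terminology. Let $Y$ be a closed manifold of dimension $2n+1$ with a contact form $\eta$ and Reeb field $R$.
\begin{itemize}
\item The form $\eta$ is \emph{regular} if $R$ generates a free action of $\RR/\ZZ$. Then the orbit space $p:Y\to B$ carries an integral symplectic form $\omega$ with $p^*\omega=d\eta$. We call $(B,\omega)$ the \emph{base} of $\eta$.
\item Every regular form is K-contact. It is \emph{Sasakian} if $\omega$ is a K\"ahler form for some complex structure on $B$.
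\item The form $\eta$ is \emph{Lefschetz} \cite{CNY} if, for every $q\leq n$, the relation
$$
\big\{([\beta],[\eta\wedge(d\eta)^{n-q}\wedge\beta]) \ :\ \beta\in\Omega^q(Y),\ d\beta=0,\ i_R\beta=0,\ (d\eta)^{n-q+1}\wedge\beta=0\big\}
$$
is the graph of an isomorphism $H^q(Y,\RR)\to H^{2n+1-q}(Y,\RR)$.
\end{itemize}

Cappelletti-Montano, De Nicola and Yudin proved that Sasakian forms are Lefschetz, and that the isomorphism does not depend on the Sasakian metric compatible with a given form \cite{CNY}. For K-contact forms, Lin showed that the condition is equivalent to the transverse hard Lefschetz property \cite{Lin}. It is one of the standard tools for separating K-contact from Sasakian geometry, see \cite{CNMY,Lin} and the recent paper \cite{AG}. All these results keep the contact form fixed.

A contact structure may carry several essentially different K-contact forms. Lerman \cite{Le}, Boyer \cite{Bo}, and Boyer and Pati \cite{BP} found contact structures with several non-conjugate maximal tori of symmetries. In their toric examples all the K-contact forms involved are Sasakian. In the opposite direction, Hamilton \cite{Ha} showed that the contact structure of a Boothby-Wang $5$-manifold retains information on the canonical class of the base. Hence the following problem, which to our knowledge has remained open.

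{\it Let $\eta_1,\eta_2$ be regular contact forms with the same kernel, and suppose that $\eta_1$ is Sasakian. Is $\eta_2$ Lefschetz? Is its base at least homotopy equivalent to a K\"ahler manifold?}

In this note we answer both questions in the negative.

\begin{theorem}\label{thm:main}
For every $n\geq5$ there is a closed simply connected $(2n+1)$-manifold $Y$ with regular contact forms $\eta_1,\eta_2$ defining the same co-oriented contact structure, such that:
\begin{enumerate}
\item $\eta_1$ is Sasakian;
\item $\eta_2$ is not Lefschetz, and for its base $(B_2,\omega_2)$ the Lefschetz map $[\omega_2]^{n-2}:H^2(B_2,\RR)\to H^{2n-2}(B_2,\RR)$ has a one-dimensional kernel;
\item the two bases are not homotopy equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}
In every odd dimension $\geq11$, neither the Lefschetz property nor the Sasakian property of a K-contact form is determined by its contact structure, even for regular forms on simply connected manifolds.
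\end{corollary}

Theorem \ref{thm:main} concerns the symplectic class of the base. In high dimensions the base itself can be made non-K\"ahler.

\begin{theorem}\label{thm:nonkahler}
For every sufficiently large $n$ there is a closed simply connected $(2n+1)$-manifold with regular contact forms $\eta_1,\eta_2$ defining the same co-oriented contact structure, such that $\eta_1$ is Sasakian and the real cohomology algebra of the base of $\eta_2$ is not that of any compact K\"ahler manifold.
\end{theorem}

Simply connected symplectic manifolds of dimension $\leq4$ satisfy the hard Lefschetz property, so Theorem \ref{thm:main} has no analogue in dimension $\leq5$. We do not know whether it holds in dimensions $7$ and $9$.

Our manifolds are sphere bundles over projective varieties. They bound subcritical Weinstein domains, so their contact structures depend only on homotopy data, by a theorem of Cieliebak and Eliashberg \cite{CE}. The fillings come from Jouanolou's affine bundles \cite{J}. In the algebraic case they are of the kind studied by Biran and Cieliebak \cite{BC} and by Biran and Jerby \cite{BJ}. Three more ideas are borrowed. Ruan \cite{Ru} used isometries of an intersection form which move the canonical class and become smooth in higher dimensions. Cho \cite{Cho} used holomorphic $2$-forms to destroy the hard Lefschetz property. Voisin \cite{Vo} used Chern classes to show that certain projective bundles are not K\"ahler.

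\section{Contact sphere bundles and their fillings}\label{sec:2}

Let $Z$ be a simply connected smooth complex projective variety of complex dimension $m\geq1$, with torsion-free integral cohomology. We use the same letter for a line bundle and its first Chern class. A class in $H^2(Z,\ZZ)$ is \emph{tame} if it is represented by a closed form $\sigma$ with $\sigma(v,Jv)>0$ for all $v\neq0$. Ample classes are tame. A tame class stays tame if we add an integral class represented by the real part of a holomorphic $2$-form, since such a form vanishes on complex lines.

\begin{definition}
An \emph{admissible list} $(A;\ell_1,\dots,\ell_k)$, $k\geq1$, consists of a very ample line bundle $A$ and tame classes $\ell_1,\dots,\ell_k$. Its \emph{rank} is $r=m+k$. The list is \emph{ample} if all the $\ell_j$ are classes of ample line bundles.
\end{definition}

Fix such a list. Put $P_0=\dots=P_m=A$, with the Chern connection of a positively curved metric. Let $P_{m+j}$ be a Hermitian line bundle of class $\ell_j$, with a unitary connection whose curvature is a taming representative of $\ell_j$. If the list is ample, we use Chern connections of positively curved metrics throughout. Let $\sigma_i$ be the curvature form of $P_i$, normalised to represent $c_1(P_i)$.

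Let $V$ be the total space of $\bigoplus P_i^*$, with tautological sections $z_i$. The connections define an almost complex structure $J$ on $V$, for which the projection to $Z$ is holomorphic and the covariant derivatives $Dz_i$ are complex linear. Put
$$
\rho=\sum|z_i|^2,\qquad \lambda=-\tfrac14\,d\rho\circ J=\tfrac12\sum\im(\bar z_i\,Dz_i).
$$
A computation in local unitary frames gives
$$
d\lambda=\sum\Big(\tfrac{\sqrt{-1}}{2}\,Dz_i\wedge\overline{Dz_i}+\pi|z_i|^2\sigma_i\Big).
$$
Hence $d\lambda$ tames $J$ wherever $\rho\neq0$.

Choose holomorphic sections $s_0,\dots,s_m$ of $A$ without common zeros. The function
$$
g=s_0z_0+\dots+s_mz_m:V\longrightarrow\CC
$$
is a $J$-holomorphic submersion, so the submanifolds $V_t=g^{-1}(t)$ are $J$-invariant. The submanifold $V_0$ is the total space of a subbundle $E^*\subset\bigoplus P_i^*$ of rank $r$, whose dual satisfies
\begin{equation}\label{eq:ch}
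\ch(E)=(m+1)e^{A}+\sum_{j}e^{\ell_j}-1.
\end{equation}
Let $Y=V_0\cap\{\rho=1\}$ be the unit sphere bundle of $E^*$, and let $\eta=\frac1\pi\lambda|_Y$. Let $B$ be the bundle of complex lines in $E^*$, and let $\zeta\in H^2(B,\ZZ)$ be the class of the dual of the tautological line bundle.

\begin{proposition}\label{prop:regular}
The manifold $Y$ is simply connected, and $\eta$ is a regular contact form with base $(B,\omega)$, where $[\omega]=\zeta$. If the list is ample, then $\eta$ is Sasakian.
\end{proposition}

\begin{proof}
The first claim holds because $Z$ is simply connected and $r\geq2$. The kernel of $\eta$ is $TY\cap JTY$, and $d\lambda$ tames $J$ on it. So $\eta$ is a contact form. It is invariant under scalar multiplication by $e^{2\pi\sqrt{-1}\theta}$, and it takes the value $1$ on the generator of this action. Thus the action is the Reeb flow. It identifies $Y$ with the unit circle bundle of the tautological line bundle, and $\eta$ with a connection form. This gives $[\omega]=\zeta$. If the list is ample, then $E^*$ is holomorphic and $d\lambda$ has type $(1,1)$, so $\omega$ is K\"ahler.
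\end{proof}

Recall that a Weinstein domain of dimension $2N$ is \emph{subcritical} if all the critical points of its Morse function have index less than $N$.

\begin{proposition}\label{prop:subcritical}
The unit disc bundle $X$ of $E^*$ carries a subcritical Weinstein structure whose boundary is contactomorphic to $(Y,\ker\eta)$, and whose almost complex structure is homotopic to $J|_X$.
\end{proposition}

\begin{proof}
Put $X_t=V_t\cap\{\rho\leq1\}$, so $X_0=X$. For small $t$, the $X_t$ form a smooth family of compact almost complex manifolds with boundary, by Ehresmann's theorem. As in Proposition \ref{prop:regular}, $\lambda$ is a contact form on each $\partial X_t$. By Gray's theorem these contact manifolds are isomorphic.

Fix a small $t\neq0$. Then $\rho>0$ on $X_t$, so $d\lambda$ tames $J$ on all of $X_t$. Let
$$
W=V_t\cap\{z_{m+1}=\dots=z_{m+k}=0\}.
$$
This is a complex manifold of complex dimension $2m$, on which $\rho$ is strictly plurisubharmonic, and $V_t$ is a vector bundle of complex rank $k$ over it. Scaling its fibres shows that every critical point of $\rho|_{V_t}$ lies in $W$. At such a point the Hessian is the direct sum of a positive definite form on the fibre and the Hessian $h$ of $\rho|_W$. Since $h(v)+h(Jv)>0$ for $v\neq0$, a subspace on which $h\leq0$ meets its image under $J$ trivially, and so has dimension at most $2m$. Thus the Hessian of $\rho|_{V_t}$ is positive definite on a subspace of codimension at most $2m$.

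Now take a $C^2$-small perturbation $\rho'$ of $\rho$, supported in the interior of $X_t$, which is a Morse function. By compactness, all its critical points have index at most $2m$. Put $\lambda'=-\frac14d\rho'\circ J$. Then $d\lambda'$ still tames $J$, and its Liouville field $T$ satisfies
$$
d\rho'(T)=4\lambda'(JT)=4\,d\lambda'(T,JT)\geq c\,\big(|T|^2+|d\rho'|^2\big)
$$
for some $c>0$. So $(X_t,\lambda',\rho')$ is a Weinstein domain. Its dimension is $2(2m+k)$ with $k\geq1$, so it is subcritical.
\end{proof}

We use the following special case of the uniqueness theorem for flexible Weinstein structures.

\begin{theorem}[{\cite[Chapter 14]{CE}}]\label{thm:CE}
Let $X$ be a compact manifold with boundary, of dimension greater than $4$. Two subcritical Weinstein structures on $X$ whose symplectic forms are homotopic through non-degenerate $2$-forms are Weinstein homotopic.
\end{theorem}

By Gray's theorem, the two contact structures induced on $\partial X$ are then isotopic.

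\begin{proposition}\label{prop:unique}
Consider two admissible lists on $Z$ of the same rank, with associated bundles $E_1,E_2$ and contact manifolds $(Y_1,\eta_1)$, $(Y_2,\eta_2)$. Suppose that there is a homotopy equivalence $f:Z\to Z$ with
$$
f^*\ch(T^*Z\oplus E_1)=\ch(T^*Z\oplus E_2).
$$
Then $(Y_1,\ker\eta_1)$ and $(Y_2,\ker\eta_2)$ are contactomorphic, preserving co-orientations.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be the disc bundles. Along the zero section, the complex tangent bundle of $X_i$ is $TZ\oplus E_i^*$. As $\dim X_1=4m+2k>4m$, the composition of $f$ with the zero section is homotopic to an embedding $\iota$ of $Z$ in the interior of $X_1$.

The Chern character is injective on $K^0(Z)$, since the cohomology is torsion-free, and the bundles are in the stable range. So there is a complex isomorphism
$$
\psi:TZ\oplus E_2^*\longrightarrow\iota^*TX_1.
$$
The real monomorphisms $\psi|_{TZ}$ and $d\iota$ are sections of a bundle whose fibre is the Stiefel manifold of $2m$-frames in $\RR^{2m+2r}$. This fibre is $(2r-1)$-connected and $2r-1\geq2m$, so the two sections are homotopic. Therefore $\psi$ is homotopic, through real isomorphisms, to one which equals $d\iota$ on $TZ$. The tubular neighbourhood theorem then gives an embedding $X_2\to\operatorname{int}X_1$ extending $\iota$, whose differential along $Z$ is homotopic to $\psi$.

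The complement of the interior of its image is simply connected, since $\iota(Z)$ has codimension at least $3$. The two boundary components are simply connected as well. The embedding is a homotopy equivalence, so by excision this complement is an h-cobordism, of dimension at least $6$. Hence the embedding is isotopic to a diffeomorphism $X_2\to X_1$. Its differential along $Z$ is homotopic to the complex linear map $\psi$, and $X_2$ deformation retracts onto $Z$. So it matches the two almost complex structures up to homotopy. We conclude by Proposition \ref{prop:subcritical} and Theorem \ref{thm:CE}.
\end{proof}

\section{Cohomology of the base}\label{sec:3}

The algebra $H^*(B)$ is a free $H^*(Z)$-module with basis $1,\zeta,\dots,\zeta^{r-1}$, and
\begin{equation}\label{eq:relation}
\zeta^r-c_1(E)\zeta^{r-1}+c_2(E)\zeta^{r-2}-\dots=0.
\end{equation}
The complex dimension of $B$ is $n=m+r-1$.

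\begin{lemma}\label{lem:lefschetz}
Suppose that $m=2$ and $c_2(E)=0$. Then the kernel of $\zeta^{n-2}:H^2(B,\RR)\to H^{2n-2}(B,\RR)$ is spanned by $a=\zeta-c_1(E)$, and $\eta$ is not Lefschetz.
\end{lemma}

\begin{proof}
Here $n-2=r-1$. For $t\in\RR$ and $\alpha\in H^2(Z,\RR)$, relation \eqref{eq:relation} gives
$$
\zeta^{r-1}(t\zeta+\alpha)=(t\,c_1(E)+\alpha)\zeta^{r-1},
$$
which proves the first claim.

By the Gysin sequence, $p^*$ identifies $H^2(Y,\RR)$ with $H^2(B,\RR)/\RR\zeta$. The class $c_1(E)$ is tame, hence non-zero, so $p^*a\neq0$. Suppose that $\eta$ is Lefschetz. Then $p^*a$ has a representative $\beta$ with $i_R\beta=0$ and $(d\eta)^{n-1}\wedge\beta=0$. We have $\beta=p^*\beta_0$, where $\beta_0$ is closed and $[\beta_0]=a+t\zeta$ for some $t$. From $\zeta^{n-1}[\beta_0]=0$ and $\zeta^n\neq0$ we get $t=0$. For every closed $2$-form $\gamma_0$ on $B$ it follows that
$$
\int_Y\eta\wedge(d\eta)^{n-2}\wedge\beta\wedge p^*\gamma_0=\int_B\omega^{n-2}\wedge\beta_0\wedge\gamma_0=0.
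$$
By Poincar\'e duality, the Lefschetz isomorphism sends $p^*a$ to zero. This is a contradiction.
\end{proof}

To compare different bases, we introduce
$$
\zeta_0=\zeta-\tfrac1rc_1(E),\qquad \Delta(E)=2\ch_2(E)-\tfrac1rc_1(E)^2.
$$
In these terms \eqref{eq:relation} reads
\begin{equation}\label{eq:normalised}
\zeta_0^r-\tfrac12\Delta(E)\,\zeta_0^{r-2}+(\text{terms of lower degree in }\zeta_0)=0.
\end{equation}

\begin{lemma}\label{lem:delta}
Suppose that $H^*(Z,\RR)$ is generated in degree $2$. Let $B,B'$ come from bundles $E,E'$ of the same rank $r\geq m+2$, and let $G:H^*(B,\RR)\to H^*(B',\RR)$ be an isomorphism of graded algebras. Then $G$ maps $H^*(Z,\RR)$ onto itself, and there is $t\neq0$ with
$$
G(\zeta_0)=t\,\zeta_0',\qquad G(\Delta(E))=t^2\Delta(E').
$$
\end{lemma}

\begin{proof}
Since $m+1\leq r-1$, the subspace $H^2(Z,\RR)$ consists exactly of the degree $2$ classes whose $(m+1)$-st power vanishes. So $G$ preserves $H^*(Z,\RR)$, and $G(\zeta_0)=t\zeta_0'+\alpha$ with $t\neq0$ and $\alpha\in H^2(Z,\RR)$. Apply $G$ to \eqref{eq:normalised} and divide by $t^r$. The result is a monic relation of degree $r$ for $\zeta_0'$ over $H^*(Z,\RR)$, and such a relation is unique. The coefficient of $(\zeta_0')^{r-1}$ gives $\alpha=0$, and the next coefficient gives the last formula.
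\end{proof}

\section{Non-Lefschetz regular forms in dimension $\geq 11$}\label{sec:4}

Let $S\subset\CP^3$ be the Fermat quartic, and let $Z_0$ be its blow-up at the four points where it meets a general line. Write $H$ for the hyperplane class and $e_1,\dots,e_4$ for the exceptional classes. The pencil of planes through the line embeds $Z_0$ in $S\times\CP^1$, with fibre class $F=H-\sum e_i$. Hence $aH+bF$ is very ample for all $a,b\geq1$. The canonical class is $K=\sum e_i=H-F$, and
$$
H^2=H\cdot F=4,\qquad F^2=0,\qquad K\cdot H=0,\qquad K\cdot F=4.
$$
We identify $H^4(Z_0,\ZZ)$ with $\ZZ$. We need three standard facts.
\begin{enumerate}
\item[(a)] The surface $S$ has Picard number $20$ (see \cite{Hu}). So there is a non-zero class $M_0\in H^2(Z_0,\ZZ)$ represented by the real part of a holomorphic $2$-form. It is orthogonal to $H$ and $F$, and $M_0^2>0$. After doubling it, we may assume that $4$ divides $M_0^2$.
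\item[(b)] In a unimodular lattice with $b^+,b^-\geq2$, the isometry group acts transitively on primitive non-characteristic vectors of a given square \cite{Wa}. For $Z_0$ we have $(b^+,b^-)=(3,23)$.
\item[(c)] Every isometry of $H^2(Z_0,\ZZ)$ is induced by an orientation-preserving homeomorphism \cite{Fr}.
\end{enumerate}

\begin{lemma}\label{lem:lists}
Fix integers $r\geq4$ and $a$ such that $d=a-r-1$ satisfies $d\geq3$ and $d\not\equiv2\pmod3$. Let $(b,s)$ run through a sequence of pairs of integers with
$$
s\equiv a\pmod2,\qquad b\to\infty,\qquad s/2b\to\theta\in(1,d).
$$
Then, for all but finitely many of these pairs, there is an ample list of rank $r$ on $Z_0$, with all its classes in $\ZZ H+\ZZ F$, such that $c_1(E)=aH+bF$ and $2\ch_2(E)=4s$.
\end{lemma}

\begin{proof}
For positive integers $x,y,z$, take
$$
A=H+xF,\quad \ell_1=2H+yF,\quad \ell_2=dH+zF,\quad \ell_3=\dots=\ell_{r-2}=H+F.
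$$
By \eqref{eq:ch}, the required equalities become
\begin{equation}\label{eq:lattice}
x(3,3)+y(1,2)+z(1,d)=\Big(b-r+4,\ \frac{s-d^2-3r+5}{2}\Big).
\end{equation}
The right hand side lies in $\ZZ^2$, because $s\equiv a=d+r+1\pmod 2$. Divided by $b$, it converges to $(1,\theta)$, an interior point of the cone spanned by $(3,3)$, $(1,2)$ and $(1,d)$. So \eqref{eq:lattice} has real solutions with $x,y,z\to\infty$.

Taking integer parts leaves a bounded error in $\ZZ^2$. The three vectors generate $\ZZ^2$, since the minors $3$ and $d-2$ are coprime. So the error is removed by changing $x,y,z$ by bounded integers, and they remain positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=n-1\geq4$. Choose odd primes $u_1,u_2$ with
$$
u_2\geq r+5,\qquad u_1>(r+2)u_2,\qquad u_1,u_2\not\equiv r+1\pmod3.
$$
Let $\nu$ tend to infinity through the integers prime to $u_1u_2$ with $u_1u_2\nu\equiv1\pmod4$. Define
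$$
v_1=u_2\nu,\qquad v_2=u_1\nu,\qquad a_i=u_i-1,\qquad b_i=\tfrac12(v_i-u_i)+1,
$$
and put $h_i=a_iH+b_iF$. Then
$$
h_i+K=\tfrac12(u_i+v_i)H-\tfrac12(v_i-u_i)\sum e_j,\qquad (h_i+K)^2=4u_iv_i=4u_1u_2\nu.
$$
The class $h_i+K$ is primitive, since $H$ is primitive and $u_i,v_i$ are coprime. It is not characteristic, since its product with $e_1$ is $\frac12(v_i-u_i)$, which is even. By (b) and (c), there is an orientation-preserving homeomorphism $f$ of $Z_0$ with
\begin{equation}\label{eq:f}
f^*(h_1+K)=h_2+K.
\end{equation}

Put $s=\frac14h_2^2=a_2^2+2a_2b_2$ and $d_i=a_i-r-1=u_i-r-2$. Both $d_i$ are at least $3$, and neither is congruent to $2$ modulo $3$. The numbers $s,a_1,a_2$ are even.

For the first list, observe that
$$
\frac{s}{2b_1}\longrightarrow\frac{(u_2-1)u_1}{u_2}=u_1-\frac{u_1}{u_2}\in(1,d_1).
$$
For large $\nu$, Lemma \ref{lem:lists} gives an ample list with
$$
c_1(E_1)=h_1,\qquad 2\ch_2(E_1)=4s.
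$$

For the second list, put
$$
M=\Big\lfloor\sqrt{4(a_2-2)b_2/M_0^2}\Big\rfloor M_0,\qquad s'=s-\tfrac12M^2.
$$
Then $s'$ is even and $s'=4b_2+O(\sqrt{b_2})$, so $s'/2b_2\to2\in(1,d_2)$. For large $\nu$, Lemma \ref{lem:lists} gives an ample list $(A;\ell_1,\dots,\ell_{r-2})$ with first Chern class $h_2$ and with $2\ch_2=4s'$. Replace $\ell_1,\ell_2$ by the tame classes $\ell_1+M$ and $\ell_2-M$. As $M$ is orthogonal to $H$ and $F$, the new admissible list satisfies
$$
c_1(E_2)=h_2,\qquad 2\ch_2(E_2)=4s'+2M^2=4s.
$$
In particular $2c_2(E_2)=h_2^2-4s=0$.

The homeomorphism $f$ acts trivially on $H^4(Z_0)$. Together with \eqref{eq:f}, this gives $f^*\ch(T^*Z_0\oplus E_1)=\ch(T^*Z_0\oplus E_2)$. By Proposition \ref{prop:unique}, we may regard $\eta_1$ and $\eta_2$ as forms on one manifold $Y$, defining the same co-oriented contact structure. Its dimension is $2r+3=2n+1$. Item (1) follows from Proposition \ref{prop:regular}, and item (2) from Lemma \ref{lem:lefschetz}.

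It remains to prove (3). A homotopy equivalence between the bases would induce an isomorphism $G$ of integral cohomology rings, so $t=\pm1$ in Lemma \ref{lem:delta}. Moreover $G$ would act trivially on $H^4(Z_0)$, because $Z_0$ has non-zero signature. So we would have $\Delta(E_1)=\Delta(E_2)$. But $\Delta(E_i)=4s-h_i^2/r$, and for large $\nu$
$$
h_1^2-h_2^2=2K\cdot(h_2-h_1)=8(b_2-b_1)\neq0. \qedhere
$$
\end{proof}

\section{A base with no K\"ahler homotopy type}\label{sec:5}

We keep the surface $Z_0$, and put $A_0=H+F=2H-\sum e_i$, so that $A_0^2=12$.

The class $H$ is primitive in the K3 lattice $H^2(S,\ZZ)$. By \cite{Wa}, we can choose orthogonal hyperbolic planes in this lattice, with standard bases $p,q$ and $p',q'$, such that $H=p+2q$. Define
$$
\delta=q+p'+3q'-2e_1,\qquad \gamma=H-e_1-e_2,
$$
$$
\mu_1=A_0,\qquad \mu_2=e_2-e_3,\qquad \mu_3=e_3-e_4.
$$
Then
$$
\delta^2=\gamma^2=2,\qquad \delta\cdot K=2,\qquad \delta\cdot\mu_i=0\quad(i=1,2,3).
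$$
The classes $\gamma$ and $\mu_i$ are algebraic. The plane $\langle\mu_1,\delta\rangle$ is positive definite, and the plane $\langle\mu_2,\mu_3\rangle$ is negative definite.

By (c), the reflection $x\mapsto x-(x\cdot\delta)\delta$ is induced by an orientation-preserving homeomorphism $f_0$ of $Z_0$. It fixes the $\mu_i$ and sends $K$ to $K-2\delta$.

Now let $Z=Z_0\times(\CP^1)^4$, so $m=6$, and let $f=f_0\times\mathrm{id}$. Write $y_1,\dots,y_4$ for the positive generators of the factors $\CP^1$. Put $y=\sum y_i$ and $A=A_0+y$, which is very ample. Note that
\begin{equation}\label{eq:tangent}
f^*\ch(T^*Z)=\ch(T^*Z)-2\delta,
\end{equation}
and, since $\delta^2=\gamma^2$,
\begin{equation}\label{eq:identity}
2e^{\pm\delta}-e^{\gamma}-e^{-\gamma}=\pm2\delta.
\end{equation}

Fix $N$ so large that, for all $N'\geq N$, the classes $N'A\pm\gamma$ and $N'A\pm(\mu_i+y_i)$ are ample and the classes $N'A\pm\delta$ are tame. As $(e^A-1)^7=0$, we can write $e^{-NA}=\sum_{j=0}^6n_je^{jA}$ with integers $n_j$. Let $\epsilon_j$ be the sign of $n_j$.

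We define two admissible lists with very ample bundle $A$. Both contain the six classes $NA\pm(\mu_i+y_i)$, $i=1,2,3$, and the same arbitrary number of copies of $A$. In addition, for each $j=0,\dots,6$:
\begin{itemize}
\item the first list contains $|n_j|$ copies of each of the two classes $(N+j)A\pm\gamma$;
\item the second list contains $2|n_j|$ copies of $(N+j)A-\epsilon_j\delta$.
\end{itemize}
The first list is ample. The two lists have the same rank $r\geq 8$, which can be any sufficiently large integer. Let $E_1,E_2$ be the associated bundles, and let $B_2$ be the base of $\eta_2$.

\begin{proposition}\label{prop:contacto}
We have $\ch(E_2)=\ch(E_1)-2\delta$, and the contact manifolds of the two lists are contactomorphic.
\end{proposition}

\begin{proof}
By \eqref{eq:ch} and \eqref{eq:identity},
$$
\ch(E_2)-\ch(E_1)=-2\delta\sum_{j=0}^6n_je^{(N+j)A}=-2\delta.
$$
The class $\ch(E_1)$ is a polynomial in $A$, the $\mu_i$, the $y_i$ and $e^\gamma+e^{-\gamma}=2+\gamma^2$. So it is fixed by $f^*$. By \eqref{eq:tangent}, the hypothesis of Proposition \ref{prop:unique} holds.
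\end{proof}

\begin{proposition}\label{prop:hodge}
No compact K\"ahler manifold has real cohomology algebra isomorphic to $H^*(B_2,\RR)$.
\end{proposition}

\begin{proof}
We first compute the K\"unneth component of $\Delta(E_2)$ in $H^2(Z_0)\otimes H^2((\CP^1)^4)$. We have $c_1(E_1)=\tau A$ with $\tau>0$, so $c_1(E_2)=\tau A-2\delta$. Also $\ch_2(E_2)=\ch_2(E_1)$. The pair of classes $NA\pm(\mu_i+y_i)$ contributes $4\mu_iy_i$, plus a multiple of $A_0y$, to this component of $2\ch_2(E_1)$. All the other terms of \eqref{eq:ch} contribute multiples of $A_0y$. So the component of $\Delta(E_2)$ is
\begin{equation}\label{eq:mixed}
4\sum_{i=1}^3\mu_i\,y_i+\Big(\kappa A_0+\frac{4\tau}{r}\,\delta\Big)y
\end{equation}
for some $\kappa\in\RR$.

Suppose that $H^*(B_2,\RR)$ is the cohomology algebra of a compact K\"ahler manifold, necessarily of complex dimension $n$. The Hodge decomposition gives an action of $S^1$ by graded algebra automorphisms, and the fixed vectors in degree $2$ are the real $(1,1)$-classes. By Lemma \ref{lem:delta}, this action preserves $H^*(Z,\RR)$ and the line $\RR\zeta_0$. A circle acts trivially on a real line, so $t=1$ there, and $\Delta(E_2)$ is fixed.

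The set of non-zero classes in $H^2(Z,\RR)$ with zero square is the disjoint union of the four punctured lines $\RR y_i\setminus\{0\}$ and the punctured null cone of $H^2(Z_0,\RR)$. Each of these is open and closed in the set, so it is preserved by $S^1$. Hence every $y_i$ is fixed. The null cone spans $H^2(Z_0,\RR)$, so this subspace is invariant.

It follows that \eqref{eq:mixed} is fixed. Since $y_1,y_2,y_3,y$ are fixed and linearly independent, their coefficients in \eqref{eq:mixed} are fixed. As $\mu_1=A_0$ and $\tau\neq0$, the classes $\mu_1,\mu_2,\mu_3,\delta$ are all of type $(1,1)$.

Let $\Omega$ be a K\"ahler class. By the Hodge index theorem, the quadratic form $\alpha\mapsto\int\alpha^2\Omega^{n-2}$ on real $(1,1)$-classes is non-degenerate with exactly one positive direction. So it is not positive semi-definite on any $2$-plane. On $H^2(Z_0,\RR)$ this form is a constant $c$ times the intersection form, because $H^4(Z_0,\RR)$ is one-dimensional. If $c\geq0$, it is positive semi-definite on $\langle\mu_1,\delta\rangle$. If $c\leq0$, it is positive semi-definite on $\langle\mu_2,\mu_3\rangle$. In both cases we have a contradiction.
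\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonkahler}]
The two lists give simply connected manifolds of dimension $2n+1$, where $n=r+5$ is any sufficiently large integer. By Proposition \ref{prop:regular}, both contact forms are regular and $\eta_1$ is Sasakian. By Proposition \ref{prop:contacto}, they define the same contact structure after a diffeomorphism. The base of $\eta_2$ has the required property by Proposition \ref{prop:hodge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Andrada, A. Garrone, \emph{1-Lefschetz contact solvmanifolds}, arXiv:2512.24311.

\bibitem{BC} P. Biran, K. Cieliebak, \emph{Symplectic topology on subcritical manifolds}, Comment. Math. Helv. 76 (2001).

\bibitem{BJ} P. Biran, Y. Jerby, \emph{The symplectic topology of projective manifolds with small dual}, Int. Math. Res. Not. (2013).

\bibitem{BW} W. M. Boothby, H. C. Wang, \emph{On contact manifolds}, Ann. of Math. 68 (1958).

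\bibitem{Bo} C. P. Boyer, \emph{Maximal tori in contactomorphism groups}, Differential Geom. Appl. 31 (2013).

\bibitem{BG} C. P. Boyer, K. Galicki, \emph{Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem{BP} C. P. Boyer, J. Pati, \emph{On the equivalence problem for toric contact structures on $S^3$-bundles over $S^2$}, Pacific J. Math. 267 (2014).

\bibitem{CNMY} B. Cappelletti-Montano, A. De Nicola, J. C. Marrero, I. Yudin, \emph{Examples of compact K-contact manifolds with no Sasakian metric}, Int. J. Geom. Methods Mod. Phys. 11 (2014).

\bibitem{CNY} B. Cappelletti-Montano, A. De Nicola, I. Yudin, \emph{Hard Lefschetz theorem for Sasakian manifolds}, J. Differential Geom. 101 (2015).

\bibitem{Cho} Y. Cho, \emph{Hard Lefschetz property of symplectic structures on compact K\"ahler manifolds}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{CE} K. Cieliebak, Y. Eliashberg, \emph{From Stein to Weinstein and Back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

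\bibitem{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

\bibitem{Ha} M. J. D. Hamilton, \emph{Inequivalent contact structures on Boothby-Wang five-manifolds}, Math. Z. 274 (2013).

\bibitem{Hu} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge Univ. Press, 2016.

\bibitem{J} J.-P. Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Le} E. Lerman, \emph{Maximal tori in the contactomorphism groups of circle bundles over Hirzebruch surfaces}, Math. Res. Lett. 10 (2003).

\bibitem{Lin} Y. Lin, \emph{Lefschetz contact manifolds and odd dimensional symplectic geometry}, arXiv:1311.1431.

\bibitem{Ru} Y. Ruan, \emph{Symplectic topology on algebraic 3-folds}, J. Differential Geom. 39 (1994).

\bibitem{Vo} C. Voisin, \emph{Hodge structures on cohomology algebras and geometry}, Math. Ann. 341 (2008).

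\bibitem{Wa} C. T. C. Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. 147 (1962).

\end{thebibliography}

\end{document}
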